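\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=3.2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\MI}{I}
\DeclareMathOperator{\D}{\mathbf{D}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\dmid}{\,\|\,}
\newcommand{\bits}{\{0,1\}}

\title{\Large\bf On the communication complexity of greater-than\\
with a limited number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the randomized communication complexity of comparing two
$n$-bit integers, up to a constant factor, for every number of rounds and
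every error probability at most $1/3$. With $r\le\log n$ rounds and constant
error the answer is $\Theta(rn^{1/r})$. The best previous bounds were
$\Omega(n^{1/r}/r^2)$ and $O(rn^{1/r}\log r)$. It follows that a protocol with
the optimal cost $O(\log n)$ needs $\Omega(\log n)$ rounds. For error $2^{-k}$,
where $2\le k\le n$, the answer is $\Theta((r+k)(n/k)^{1/r})$.

The lower bound for small error resembles the way Sa\u{g}lam and Tardos eliminated rounds for
the exists-equal problem. Their method tolerates a message that carries real
information about the embedded instance, and it controls the damage by
divergence and isoperimetry. Our main new tool is an isoperimetric inequality
for rectangles on the tree of prefixes. It shows that a message of $\ell$ bits
multiplies the total perimeter of a protocol by at most $1+3\ell$, so that no
error accumulates from one round to the next.
\end{abstract}

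\section{Introduction}

Alice holds an input $x$, Bob holds an input $y$, and they wish to evaluate
$f(x,y)$. An \emph{$r$-round protocol} consists of $r$ messages, sent in turn
starting with Alice, after which the recipient of the last message announces
the answer. The messages that can follow a given history form a prefix-free
set. Their lengths may therefore vary, and a message may be empty if it is the
only option. (So spare rounds can be absorbed at the price of one bit, which
passes on the answer.) The players share random coins. The \emph{cost} of a
protocol is the largest total number of bits it ever sends. We write
$R^r_\delta(f)$ for the least cost of an $r$-round protocol that errs with
probability at most $\delta$ on each input.

\subsection{The greater-than problem}

In the problem $\GT_n$ the inputs $x,y\in\bits^n$ are read as integers, most
significant bit first, and the players must decide whether $x>y$. Its
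complexity for constant error is known at both ends of the range of $r$. One
round needs $\Theta(n)$ bits. With no limit on the rounds, Nisan \cite{Nisan}
gave a protocol of cost $O(\log n)$, based on the noisy binary search of Feige
et al.\ \cite{FRPU}. Viola \cite{Viola} proved this optimal, and other proofs
are due to Braverman and Weinstein \cite{BW} and to Natarajan Ramamoorthy and
Sinha \cite{RS}.

The range in between is a standard application of round elimination, but the
method has not given the right answer. Miltersen, Nisan, Safra and Wigderson
\cite{MNSW} proved a lower bound of $n^{1/r}2^{-O(r)}$ and an upper bound of
$O(n^{1/r}\log n)$. Sen and Venkatesh \cite{SV} raised the lower bound to
$\Omega(n^{1/r}/r^2)$, and to our knowledge it has stayed there. The recent
paper of Diddapur and Sawettamalya \cite{DS} relies on this lower bound and
gives a protocol of cost $O(rn^{1/r}\log r)$.

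We close this gap, and we also find the dependence on the error. For
$1\le r\le\log n$ and $2\le k\le n$ we show in Theorem~\ref{thm:all} that
\[
R^r_{1/3}(\GT_n)=\Theta\bigl(rn^{1/r}\bigr)
\qquad\text{and}\qquad
R^r_{2^{-k}}(\GT_n)=\Theta\bigl((r+k)(n/k)^{1/r}\bigr).
\]
The hidden constants are absolute, and rounds beyond $\log n$ do not help. For
example, at $r=\log n/\log\log n$ the earlier results give no lower bound
above $\Omega(\log n)$, while the complexity is $\Theta(\log^2n/\log\log n)$.
In particular, Nisan's protocol is optimal in its number of rounds as well as
in its cost; see Corollary~\ref{cor:rounds}.

\subsection{Lower bound techniques}

The usual way to eliminate a round is to cut the input into so many blocks that
the first message is almost independent of a random block. A smaller instance
is placed in that block and the message is dropped. Each step adds to the
error. To survive $r$ steps, one needs about $r^2$ blocks for each bit of the
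message, and this is the loss in \cite{SV}.

Sa\u{g}lam and Tardos \cite{ST} faced messages that were too long to be almost
independent of any block. Their idea was to fix the message anyway, and to move
the input into the set of inputs that produce it. An isoperimetric inequality
shows that the move is mild. The resulting inputs are not close to the original
distribution, but their divergence from it is bounded, and a small error
probability survives a bounded divergence. Our bound for small error also uses this last fact.
We cannot use their argument unchanged, because it repairs the error after each
step by repeating the protocol. That is affordable over $\log^*n$ rounds, but
here it would cost a factor $2^{\Theta(r)}$.

We give two arguments. For error $2^{-k}$ we never repair the error.
We instead let the divergences of all the rounds add up, within a budget of
order $k$. This gives the lower bound $\Omega(k(n/k)^{1/r})$, which is tight
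for $k\ge r$.

For constant error, a tight bound has to allow a constant divergence in
\emph{every} round, and no such budget is available. Here we rely on
isoperimetry. To each rectangle $A\times B$ we attach a \emph{perimeter}, which
measures how sensitive membership is to the bit that follows a common prefix of
the inputs. A correct protocol has total perimeter $\Omega(n)$. We also define
a \emph{reach}, which measures how well the inputs in $B$ can be moved into $A$
while keeping a prefix. An $\ell$-bit message creates new perimeter of at most
$O(\ell)$ times the reach. Our isoperimetric inequality,
Theorem~\ref{thm:iso}, bounds the reach by the existing perimeter plus the
measure. Hence $r$ messages of lengths $\ell_1,\dots,\ell_r$ can solve $\GT_n$
only if $n=O(\prod_i(1+3\ell_i))$.

\subsection{Related work}

Huang, Pettie, Zhang and Zhang \cite{HPZZ} studied the tradeoff between rounds,
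cost and error for equality testing and set intersection. In their lower bound,
the receiver's distribution is repeatedly made to agree with the sender's on a
shrinking set of coordinates. Section~\ref{sec:small} adapts this device to
nested intervals. The input distribution of Section~\ref{sec:const}, in which
the first difference is at a random position, is the usual one for
greater-than; compare \cite{Viola,BW,RS}.

Two of our proofs borrow from martingale theory. Theorem~\ref{thm:iso} is a
weighted maximal inequality, and we prove it by Burkholder's method of special
functions (see \cite{Osekowski}). The summation over level sets in
Lemma~\ref{lem:split} is the standard proof of the dyadic Carleson embedding
theorem. The weights in our protocol come from the literature on searching with
lies; see Rivest et al.\ \cite{RMKWS}. All the arguments are given in full.

\subsection{Notation}

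We write $\log$ for the binary logarithm and assume $n\ge2$. The length of a
string $z$ is $|z|$, and $z\preceq x$ means that $z$ is a prefix of $x$. The
uniform distribution on strings of a given length is $\mu$, so
$\mu(A)=|A|/2^N$ for $A\subseteq\bits^N$. For such a set we let
$A_z=\{x'\mid zx'\in A\}$, a subset of $\bits^{N-|z|}$. Note that a common
prefix does not affect a comparison: $zx'>zy'$ if and only if $x'>y'$.

\subsection{Information theory}

Entropy $\Ent$, mutual information $\MI$ and Kullback--Leibler divergence $\D$
are measured in bits. We use the chain rule, data processing, the log-sum
inequality and the following standard facts; see \cite{CT}.
\begin{enumerate}[(F1)]
\item If $V$ has distribution $\nu$, and $\nu^m$ is its distribution given
$M=m$, then $\E\D(\nu^M\dmid\alpha)=\D(\nu\dmid\alpha)+\MI(V;M)$. If $M$ takes
values in a prefix-free set, then $\MI(V;M)\le\Ent(M)\le\E|M|$.
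\item If an event has probability $p$ under $P$ and $q$ under $Q$, then
$\D(Q\dmid P)\ge q\log(1/p)-1$.
\item (Pinsker) The divergence between Bernoulli distributions with parameters
$p$ and $q$ is at least $2(p-q)^2/\ln2$.
\end{enumerate}

\subsection{Structure of the paper}

Section~\ref{sec:upper} gives the protocol. Section~\ref{sec:small} proves the
lower bound for small error by round elimination. The isoperimetric inequality
is the subject of Section~\ref{sec:iso}. In Section~\ref{sec:const} we derive
from it the lower bound for constant error and assemble the full tradeoff.
Section~\ref{sec:disc} contains some remarks and open questions.

\section{The upper bound}\label{sec:upper}

The known protocols search for the first position where $x$ and $y$ differ. One
player sends hashes of several prefixes. The other finds the first hash that
does not match, and the search continues in the block just before it. A false
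match sends the search to the wrong block, so the hashes are made long enough
for a union bound. This is the source of the extra logarithmic factors.

Our hashes have only two bits. In exchange, a match does not rule out the
positions that it covers. It only lowers their weight, and the next prefixes to
be tested are spread evenly by weight.

\begin{theorem}\label{thm:upper}
For all integers $r\ge1$ and $1\le k\le n$ we have
$R^r_{2^{-k}}(\GT_n)\le18(r+k)(n/k)^{1/r}$.
\end{theorem}

\begin{proof}
The parameters are
\[
\lambda=(n/k)^{1/r},\qquad g=(r+k)/r,\qquad \gamma=2^{-1/g},\qquad
K=\lceil4g\lambda\rceil .
\]
Since $g\ge1$ and $\lambda\ge1$, we have $1/(1-\gamma)\le2g$ and
$K\le5g\lambda$.

A \emph{test} at a real number $\theta\in(0,n]$ compares two-bit hashes of the
prefixes of $x$ and $y$ of length $\lfloor\theta\rfloor$, using a fresh shared
random function. Equal prefixes always pass. Unequal ones pass with probability
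$1/4$. The players maintain a real number $u$ and a list of recorded tests.
Initially $u=n$ and the list is empty. For real $p$, let $h(p)$ be the number
of recorded tests at points $\theta\ge p$. The \emph{weight} of an interval is
the integral of $\gamma^{h(p)}$ over it, and $W$ denotes the weight of $(0,u]$.

In each of the first $r-1$ rounds, let $0=\theta_0<\theta_1<\dots<\theta_K=u$
cut $(0,u]$ into $K$ intervals of equal weight. The sender transmits the hashes
for tests at $\theta_1,\dots,\theta_{K-1}$. The receiver finds the least $j$
such that the test at $\theta_j$ fails, taking $j=K$ if none does. The tests at
$\theta_1,\dots,\theta_{j-1}$ are recorded and $u$ is replaced by $\theta_j$.
The receiver puts $j$ at the start of the next message, so both players can
make this update.

In round $r$ the sender transmits the input bits at the integer positions in
\[
C=\{p\in(0,u]\mid h(p)<r+k\}.
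\]
The receiver answers according to the first of these positions where the inputs
differ, and answers ``no'' if there is none.

We first bound the cost. An update multiplies the weight of
$(\theta_{i-1},\theta_i]$ by $\gamma^{j-i}$ for each $i\le j$. So the new value
of $W$ is at most
\[
\frac WK\cdot\frac1{1-\gamma}\le\frac W{2\lambda}.
\]
After $r-1$ rounds we have $W\le n/(2\lambda)^{r-1}$. The function $h$ is
nonincreasing, so $C$ is an interval, and on $C$ we have
$\gamma^{h(p)}>2^{-r}$. The length of $C$ is therefore at most
$2^rW\le2n/\lambda^{r-1}=2k\lambda$. The total cost is at most
\[
(r-1)(2K+\lceil\log K\rceil)+2k\lambda+1\le3rK+3k\lambda\le18(r+k)\lambda .
\]

If $x=y$, the answer is correct. Otherwise let $i^*$ be the first position
where the inputs differ. A test at $\theta$ can fail only if $\theta\ge i^*$,
so $i^*\le u$ throughout. The answer is correct whenever $i^*\in C$, that is,
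whenever $h(i^*)<r+k$ at the end. Let $X$ be the increase of $h(i^*)$ in one
round. For $X\ge t$, the first $t$ tests of that round at points
$\theta\ge i^*$ must all pass. Given the earlier rounds, this has probability
at most $4^{-t}$, so the conditional expectation of $2^X$ is at most
$\sum_{t\ge0}2^t4^{-t}=2$. Hence $\E2^{h(i^*)}\le2^{r-1}$ at the end. By
Markov's inequality the error is less than $2^{-k}$.
\end{proof}

\section{Lower bound for small error}\label{sec:small}

In this section we construct, for any short protocol, a distribution on which
it errs with constant probability. This distribution has small divergence from
a fixed distribution that does not depend on the protocol. By (F2), the error
on the fixed distribution cannot be very small.

Fix integers $K\ge2$ and $L\ge1$. For $s\ge0$ and $N\ge LK^s$, define a
distribution $P_{s,N}$ on pairs of $N$-bit strings as follows. Pick $j$
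uniformly from $\{0,\dots,K^s-1\}$, and then pick $(x,y)$ uniformly among the
pairs that agree in the first $jL$ bits. Thus $P_{0,N}$ is uniform. For $s\ge1$
and $\ell=LK^{s-1}$ there is also a recursive description. Pick $j$ uniformly
from $\{0,\dots,K-1\}$, pick $z\in\bits^{j\ell}$ uniformly, draw $(x',y')$ from
$P_{s-1,N-j\ell}$, and output $(zx',zy')$.

A \emph{state of order $s$} consists of nonempty sets $A,B\subseteq\bits^N$,
where $N\ge LK^s$, and a distribution $\nu$ on $\bits^{LK^s}$. The first $LK^s$
bits of a string form its \emph{window}. Let $\alpha$ and $\beta$ be the
distributions of the window of a uniform element of $A$ and of $B$. We think of
$\nu$ as a window distribution that we impose on both players. The
\emph{defect} of the state is
\[
d=\D(\nu\dmid\alpha)+\D(\nu\dmid\beta)+\D(\nu\dmid\mu).
\]
For a distribution $Q$ on $A\times B$ we put
\[
\Lambda(Q)=\E_{(x,y)\sim Q}\log\frac{\mu(A)\mu(B)\,Q(x,y)}{P_{s,N}(x,y)} .
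\]
When $A=B=\bits^N$, this is $\D(Q\dmid P_{s,N})$. In the next lemma either
player may start, and a $0$-round protocol is one in which a designated player
announces an answer at once.

\begin{lemma}\label{lem:elim}
Let $(A,B,\nu)$ be a state of order $s$ with finite defect $d$. Let $\Pi$ be a
deterministic $s$-round protocol on $A\times B$ of cost at most $c$. There is a
distribution $Q$ on $A\times B$ such that
\begin{enumerate}[(i)]
\item $\Lambda(Q)\le2d+4c/K$, and
\item under $Q$, the protocol $\Pi$ answers the question ``$x>y$?'' wrongly
with probability at least $1/4-(1+d+2c/K)/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
To \emph{draw from $A$ through $\nu$} means to draw a window from $\nu$ and
then take a uniform element of $A$ with that window. This is possible because
$d$ is finite, and the same goes for $B$. We use induction on $s$.

For $s=0$, let $Q$ draw $x$ from $A$ and $y$ from $B$ through $\nu$,
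independently. Then $\Lambda(Q)=\D(\nu\dmid\alpha)+\D(\nu\dmid\beta)\le d$,
which gives (i). Let $p$ be the largest probability of a point under $\nu$. We
have $\Ent(\nu)\le1+(1-p)L$ and $L-\Ent(\nu)=\D(\nu\dmid\mu)\le d$, so
$p\le(1+d)/L$. Fix the input of the announcing player, and let $v$ be its
window. The other window has distribution $\nu$. Whatever the announcement is,
it is wrong with probability at least $\min\{\nu(<v),\nu(>v)\}$. Choose $T$
uniformly between $\nu(<v)$ and $\nu(\le v)$. Then this minimum is at least
$\min\{T,1-T\}-p$. For $v\sim\nu$ the variable $T$ is uniform on $[0,1]$, so
the error is at least $1/4-p$. This gives (ii).

Now let $s\ge1$ and $\ell=LK^{s-1}$. We assume that Bob speaks first; the other
case is symmetric. Let $B^m\subseteq B$ be the set of inputs on which his first
message is $m$. Draw an input from $B$ through $\nu$, and call its window $V$
and its message $M$. Split $V$ into blocks $V_0,\dots,V_{K-1}$ of $\ell$ bits.
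Let $J$ be uniform on $\{0,\dots,K-1\}$ and independent of $(V,M)$, and put
$Z=V_0\cdots V_{J-1}$.

We also write $\nu$ for the joint distribution of $(V,M)$, and $\beta$ for the
joint distribution of the window and the message of a uniform element of $B$.
Given the window, the message has the same distribution under both. So the
divergence between the two joint distributions is still $\D(\nu\dmid\beta)$. We
write $\nu(z,m)$, $\beta(z,m)$, $\nu(z)$ and $\alpha(z)$ for the marginal
probabilities that the window starts with $z$ and, where indicated, that the
message is $m$.

An outcome $\omega=(j,z,m)$ of $(J,Z,M)$ has probability
$q(\omega)=\nu(z,m)/K$. If $q(\omega)>0$, it defines a state
$(A_z,B^m_z,\nu_\omega)$ of order $s-1$, where $\nu_\omega$ is the distribution
of $V_j$ given $\omega$. Let $d_\omega$ be its defect. Superscripts $m$ on
distributions will denote conditioning on the message. The chain rule over the
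$K$ blocks gives
\[
\E d_\omega=\frac1K\E\bigl[\D(\nu^M\dmid\alpha)+\D(\nu^M\dmid\beta^M)
+\D(\nu^M\dmid\mu)\bigr].
\]
The expectation of the middle term is at most $\D(\nu\dmid\beta)$, again by the
chain rule. Applying (F1) to the other two terms, we get
\begin{equation}\label{eq:defect}
\E d_\omega\le\frac{d+2\E|M|}K .
\end{equation}

With the message fixed to $m$ and the prefix $z$ attached to both inputs, $\Pi$
becomes an $(s-1)$-round protocol on $A_z\times B^m_z$ of cost at most $c-|m|$.
Let $Q_\omega$ be the distribution that the induction hypothesis provides for
it. We define $Q$ by drawing $\omega$ from $q$, drawing $(x',y')$ from
$Q_\omega$, and outputting $(zx',zy')$. By \eqref{eq:defect}, the error under
$Q$ is at least
\[
\frac14-\frac{1+\E d_\omega+2(c-\E|M|)/K}L\ge\frac14-\frac{1+d+2c/K}L .
\]
This proves (ii).

For (i), define
\[
w(\omega)=\frac{2^{-|z|}}K\cdot\frac{\mu(A_z)\mu(B^m_z)}{\mu(A)\mu(B)}
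=\frac{2^{|z|}\alpha(z)\beta(z,m)}K .
\]
Fix $(x,y)\in A\times B$. By the definition of $Q$ and the recursive
description of $P_{s,N}$,
\[
Q(x,y)=\sum_\omega q(\omega)Q_\omega(x',y'),\qquad
\frac{P_{s,N}(x,y)}{\mu(A)\mu(B)}\ge\sum_\omega w(\omega)
\frac{P_{s-1,N-|z|}(x',y')}{\mu(A_z)\mu(B^m_z)} .
\]
Both sums run over the outcomes with $q(\omega)>0$ for which $x=zx'$, $y=zy'$
and $y\in B^m$. The log-sum inequality now gives
$\Lambda(Q)\le\E\log(q(\omega)/w(\omega))+\E\Lambda(Q_\omega)$. The first term
equals
\[
\E\log\frac{\nu(Z,M)}{\beta(Z,M)}+\E\log\frac{\nu(Z)}{\alpha(Z)}
-\E\log\frac{\nu(Z)}{2^{-|Z|}} .
\]
For each fixed value of $J$, these three expectations are divergences between
marginals. The first two are at most $\D(\nu\dmid\beta)$ and
$\D(\nu\dmid\alpha)$, and the third is nonnegative. So the whole expression is
at most $d$. Using \eqref{eq:defect} and $K\ge2$, we obtain
\[
\Lambda(Q)\le d+2\E d_\omega+\frac{4(c-\E|M|)}K
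\le d+\frac{2d}K+\frac{4c}K\le2d+\frac{4c}K. \qedhere
\]
\end{proof}

Starting from the state of defect zero, we get the bound of this section.

\begin{theorem}\label{thm:small}
For all integers $r\ge1$ and $17\le k\le n$ we have
$R^r_{2^{-k}}(\GT_n)\ge\frac k{68}(n/k)^{1/r}$.
\end{theorem}

\begin{proof}
Take a protocol of cost $c$ and error at most $2^{-k}$. We first recall the
standard argument that $c\ge k/4$. Let $t=\lceil k/2\rceil-1$. Since $4^t<2^k$,
some setting of the coins is correct on all pairs of integers less than $2^t$.
Suppose that, under this setting, $(x,x)$ and $(y,y)$ have the same transcript
for two such integers $x>y$. Then $(x,y)$ has that transcript too, and
whichever player announces gives the wrong answer ``no''. So there are at least
$2^t$ transcripts, and $c\ge t\ge k/4$.

Set $L=k$ and $K=\lceil64c/k\rceil$. Then $16\le K\le68c/k$ and $c/K\le k/64$.
Suppose that $n\ge kK^r$. Fix the coins so that the error under $P_{r,n}$ is at
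most $2^{-k}$. Apply Lemma~\ref{lem:elim} with $A=B=\bits^n$ and $\nu=\mu$, so
that $d=0$. We get a distribution $Q$ with $\D(Q\dmid P_{r,n})\le k/16$, under
which the error is at least $1/4-1/k-1/32\ge1/8$. By (F2) we have
$k/8-1\le k/16$, contradicting $k\ge17$. Hence $(n/k)^{1/r}<K\le68c/k$.
\end{proof}

\section{An isoperimetric inequality on the tree of prefixes}\label{sec:iso}

An isoperimetric inequality compares the size of a set with the size of its
boundary. The boundary that matters for greater-than is seen by revealing a
string one bit at a time, and it belongs to a pair of sets, one for each
player.

Let $R=A\times B$ with $A,B\subseteq\bits^n$, and write
$\mu(R)=\mu(A)\mu(B)$. For a string $z$ with $|z|\le n$, let $a(z)=\mu(A_z)$
and $b(z)=\mu(B_z)$ be the densities of the two sets below $z$. If $|z|<n$,
then $a(z)$ is the average of $a(z0)$ and $a(z1)$, and likewise for $b$. So we
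can define $u(z),v(z)\in[-1,1]$ by
\begin{align*}
a(z1)&=(1+u(z))a(z), & a(z0)&=(1-u(z))a(z),\\
b(z1)&=(1+v(z))b(z), & b(z0)&=(1-v(z))b(z).
\end{align*}
We take $u(z)=0$ when $a(z)=0$, and $v(z)=0$ when $b(z)=0$. The
\emph{perimeter} of $R$ is
\[
\Per(R)=\sum_{|z|<n}2^{-|z|}a(z)b(z)\bigl(u(z)^2+v(z)^2\bigr).
\]
It is convenient to add the measure to the perimeter, so we put
\[
\Psi(R)=\mu(R)+\Per(R).
\]
Next, let $\bar a(z)=\max_{z'\preceq z}a(z')$. The \emph{reach} of $B$ into $A$
is
\[
\Reach(A,B)=2^{-n}\sum_{y\in B}\bar a(y).
\]
To interpret this, suppose we keep a prefix of $y$ and choose the remaining
bits at random. Then $\bar a(y)$ is the best chance of landing in $A$ that any
choice of prefix gives.

\begin{theorem}\label{thm:iso}
For all $A,B\subseteq\bits^n$ we have $\Reach(A,B)\le2\Psi(A\times B)$.
\end{theorem}

\begin{proof}
We may assume $A\ne\emptyset$, so that $\bar a$ is positive. Define
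\[
U(z)=b(z)\left(\bar a(z)+\frac{a(z)^2}{\bar a(z)}\right).
\]
If $z'$ is $z0$ or $z1$, then
\[
U(z')\le b(z')\left(\bar a(z)+\frac{a(z')^2}{\bar a(z)}\right).
\]
Indeed, equality holds if $a(z')\le\bar a(z)$. Otherwise
$U(z')=2a(z')b(z')$, and the bound is the inequality between the arithmetic and
geometric means.

We average this bound over the two choices of $z'$, omitting the argument $z$.
The average of $b(z')$ is $b$. The average of $b(z')a(z')^2$ is
\[
ba^2\,\frac{(1+v)(1+u)^2+(1-v)(1-u)^2}2=ba^2(1+u^2+2uv).
\]
Since $a\le\bar a$ and $2uv\le u^2+v^2$, it follows that
\[
\frac{U(z0)+U(z1)}2-U(z)\le\frac{ba^2}{\bar a}(u^2+2uv)\le2ab(u^2+v^2).
\]
Multiply by $2^{-|z|}$ and sum over all $z$ with $|z|<n$. The left side
telescopes. The value of $U$ at the empty string is $2\mu(R)$, so
\[
2^{-n}\sum_{y\in\bits^n}U(y)\le2\mu(R)+2\Per(R).
\]
Finally, $U$ is nonnegative, and $U(y)\ge\bar a(y)$ for $y\in B$.
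\end{proof}

\section{Lower bound for constant error}\label{sec:const}

We now prove our main lower bound.

\begin{theorem}\label{thm:const}
For $\delta<1/2$ and $1\le r\le\log n$ we have
\[
R^r_\delta(\GT_n)\ge\frac{(1-2\delta)^2}{896}\,rn^{1/r}.
\]
Moreover, $R^r_\delta(\GT_n)\ge\frac{(1-2\delta)^2}{448}\log n$ for every $r$.
\end{theorem}

The second statement reproves Viola's theorem \cite{Viola}. The first has the
following consequence, since $rn^{1/r}=(2^t/t)\log n$ when $r=(\log n)/t$.

\begin{corollary}\label{cor:rounds}
Every protocol for $\GT_n$ with error $1/3$ and cost $O(\log n)$ has
$\Omega(\log n)$ rounds.
\end{corollary}

The transcripts of a deterministic protocol partition the input pairs into
rectangles. We follow the sum of $\Psi$ over these rectangles as the protocol
runs. It starts at $1$, because the full square has perimeter $0$. We show that
it must reach $\Omega(n)$, and that each message increases it by a limited
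factor.

\subsection{Correct protocols have large perimeter}

Let $P$ be the following distribution. Pick $i$ uniformly from
$\{0,\dots,n-1\}$, a uniform string $z\in\bits^i$, and a uniform bit $\sigma$.
Let $x$ be a uniform extension of $z\sigma$ and let $y$ be an independent
uniform extension of $z(1-\sigma)$. Then $x>y$ if and only if $\sigma=1$.

\begin{lemma}\label{lem:terminal}
Let $\mathcal R$ be a partition of $\bits^n\times\bits^n$ into rectangles, each
labeled with an answer. If the label is wrong with probability at most
$\delta<1/2$ under $P$, then
$\sum_{R\in\mathcal R}\Psi(R)\ge(1-2\delta)^2n/2$.
\end{lemma}

\begin{proof}
Let $a_R,b_R,u_R,v_R$ be the functions that Section~\ref{sec:iso} attaches to
$R$. For $|z|<n$ put $\pi(R,z)=2^{-|z|}a_R(z)b_R(z)/n$. Since
$\sum_Ra_R(z)b_R(z)=1$ for each $z$, the numbers $\pi(R,z)$ add up to $1$. For
each $R$ we have
\begin{align*}
P(R,\sigma=1)-P(R,\sigma=0)
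&=\frac1n\sum_{|z|<n}2^{-|z|}\,\frac{a_R(z1)b_R(z0)-a_R(z0)b_R(z1)}2\\
&=\sum_{|z|<n}\pi(R,z)\bigl(u_R(z)-v_R(z)\bigr).
\end{align*}
The probability of a right label minus that of a wrong one is at most the sum
of the absolute values of these differences. By the Cauchy--Schwarz inequality,
\[
(1-2\delta)^2\le\sum_{R,z}\pi(R,z)\bigl(u_R(z)-v_R(z)\bigr)^2
\le\frac2n\sum_R\Per(R). \qedhere
\]
\end{proof}

\subsection{The effect of one message}

The next lemma takes the place of a round elimination lemma.

\begin{lemma}\label{lem:split}
If $B$ is partitioned into sets $B^1,\dots,B^t$, then
\[
\sum_{j=1}^t\Psi(A\times B^j)\le(1+3\log t)\,\Psi(A\times B).
\]
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
As $\Psi$ is symmetric in $A$ and $B$, it suffices to prove the first
statement. Let $b_j$ and $v_j$ be the functions attached to $B^j$. At each $z$
we have $\sum_jb_j=b$ and $\sum_jb_jv_j=bv$. Hence
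$\sum_jb_jv_j^2-bv^2=\sum_jb_j(v_j-v)^2$. The measure and the terms involving
$u^2$ simply add up over $j$. So
\begin{equation}\label{eq:gain}
\sum_j\Psi(A\times B^j)-\Psi(A\times B)
=\sum_{|z|<n}2^{-|z|}a(z)\sum_jb_j(z)\bigl(v_j(z)-v(z)\bigr)^2 .
\end{equation}

For $z$ with $b(z)>0$, take a uniform element of $B$ that starts with $z$, and
let $J_z$ be the index of its part. Put $\eta(z)=b(z)\Ent(J_z)$, and put
$\eta(z)=0$ if $b(z)=0$. Then $0\le\eta(z)\le b(z)\log t$. For $|z|<n$ define
\[
\Delta(z)=\eta(z)-\frac{\eta(z0)+\eta(z1)}2 .
\]
Suppose $b(z)>0$, and let $Y_z$ be the bit that follows $z$ in our random
element. It equals $1$ with probability $(1+v(z))/2=b(z1)/(2b(z))$, so
$\Delta(z)=b(z)\MI(J_z;Y_z)$. The event $J_z=j$ has probability $b_j(z)/b(z)$,
and given this event $Y_z$ equals $1$ with probability $(1+v_j(z))/2$. Thus
(F3) gives
\begin{equation}\label{eq:pinsker}
\sum_jb_j(z)\bigl(v_j(z)-v(z)\bigr)^2\le2\ln2\cdot\Delta(z).
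\end{equation}
This also holds when $b(z)=0$, as both sides vanish. In particular
$\Delta\ge0$.

Fix $\tau\ge0$. The strings $z$ with $\bar a(z)>\tau$ are closed under
extension. They therefore form disjoint full subtrees, whose roots make up a
set $S_\tau$. In each subtree the sum of $2^{-|z|}\Delta(z)$ telescopes. Since
$\eta\ge0$ at the leaves, we get
\begin{align*}
\sum_{|z|<n,\ \bar a(z)>\tau}2^{-|z|}\Delta(z)
&\le\sum_{z\in S_\tau}2^{-|z|}\eta(z)
\le\log t\sum_{z\in S_\tau}2^{-|z|}b(z)\\
&=\log t\cdot\mu\bigl(\{y\in B\mid\bar a(y)>\tau\}\bigr).
\end{align*}
Integrating over $\tau$ yields
\[
\sum_{|z|<n}2^{-|z|}\bar a(z)\Delta(z)\le\log t\cdot\Reach(A,B).
\]
We combine this with \eqref{eq:pinsker} and $a\le\bar a$, and then apply
Theorem~\ref{thm:iso}. The right side of \eqref{eq:gain} is at most
\[
2\ln2\cdot\log t\cdot\Reach(A,B)\le4\ln2\cdot\log t\cdot\Psi(A\times B).
\]
Since $4\ln2<3$, the lemma follows.
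\end{proof}

Suppose that the $i$th message always has $\ell_i$ bits. Counting the announced
answer as one more message of one bit, Lemmas~\ref{lem:terminal}
and~\ref{lem:split} already give
\[
(1-2\delta)^2n\le8\prod_{i=1}^r(1+3\ell_i).
\]
It remains to allow lengths that depend on the inputs.

\subsection{Messages of varying length}

\begin{lemma}\label{lem:vary}
Let $\kappa\ge1$ be real. Consider a deterministic protocol on a rectangle $R$
that sends, on every input, at most $s$ nonempty messages and at most $c$ bits.
Then the rectangles $R'$ of its transcripts satisfy
\[
\sum_{R'}\Psi(R')\le(28\kappa)^s\,2^{c/\kappa}\,\Psi(R).
\]
\end{lemma}

\begin{proof}
We use induction on $s$. If no bit is ever sent, there is nothing to prove.
Otherwise consider the first point at which a nonempty message is possible. By
prefix-freeness, all the messages possible there are nonempty. Let $R^m$ be the
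part of $R$ on which $m$ is sent.

For $i\ge1$, let $\mathcal M_i$ be the set of these messages with
$(i-1)\kappa\le|m|<i\kappa$. It is prefix-free, so
$|\mathcal M_i|\le2^{i\kappa}$. Partition the sender's inputs into one part for
each $m\in\mathcal M_i$ and one part for all other messages. There are at most
$2^{i\kappa}+1\le2^{2i\kappa}$ parts. As $\Psi$ is nonnegative,
Lemma~\ref{lem:split} gives
\[
\sum_{m\in\mathcal M_i}\Psi(R^m)\le(1+6i\kappa)\Psi(R)\le7i\kappa\,\Psi(R).
\]
After a message in $\mathcal M_i$, at most $s-1$ nonempty messages and at most
$c-(i-1)\kappa$ bits remain. By the induction hypothesis,
\[
\sum_{R'}\Psi(R')\le(28\kappa)^{s-1}2^{c/\kappa}\Psi(R)
\sum_{i\ge1}7i\kappa\,2^{-(i-1)}
=(28\kappa)^s2^{c/\kappa}\Psi(R). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Take an $r$-round protocol of cost $c$ and error at most $\delta$. We have
$c\ge1$, since neither input alone determines the answer. Fix the coins so that
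the error under $P$ is at most $\delta$. At most $s=\min\{r,c\}$ messages are
nonempty. Lemma~\ref{lem:vary} with $\kappa=c/s$ bounds the sum of $\Psi$ over
the transcripts by $(56c/s)^s$.

Now split each rectangle in two according to the announced answer, which
depends on only one of the inputs. By Lemma~\ref{lem:split}, this multiplies
the sum by at most $4$. Lemma~\ref{lem:terminal} then gives
$(1-2\delta)^2n\le8(56c/s)^s$. Therefore
\[
c\ge\frac s{56}\left(\frac{(1-2\delta)^2n}8\right)^{1/s}
\ge\frac{(1-2\delta)^2}{448}\,sn^{1/s}.
\]
The function $s\mapsto sn^{1/s}$ decreases up to $s=\ln n$ and increases from
there on. Its minimum is $e\ln n\ge\log n$, which proves the second statement.
If $r\le\ln n$, then $sn^{1/s}\ge rn^{1/r}$. If $\ln n<r\le\log n$, then
$rn^{1/r}\le2\log n\le2sn^{1/s}$. In both cases the first statement follows.
\end{proof}

\subsection{The full tradeoff}

\begin{theorem}\label{thm:all}
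For all integers $r\ge1$ and $2\le k\le n$,
\[
R^r_{2^{-k}}(\GT_n)=
\begin{cases}
\Theta\bigl((r+k)(n/k)^{1/r}\bigr)&\text{if }r\le\log n,\\
\Theta(k+\log n)&\text{if }r>\log n.
\end{cases}
\]
For error $1/3$ the complexity is $\Theta(rn^{1/r})$ in the first case and
$\Theta(\log n)$ in the second.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:upper}. For $r>\log n$ we use
only $\lceil\log n\rceil$ rounds, and for error $1/3$ we take $k=2$.

Theorem~\ref{thm:const} gives the lower bound $\Omega(rn^{1/r})$ for
$r\le\log n$, and $\Omega(\log n)$ for every $r$. This settles the cases of
error $1/3$ and of $k\le16$. For $k\ge17$, Theorem~\ref{thm:small} also gives
the lower bound $\Omega(k(n/k)^{1/r})$, which is $\Omega(k)$. The larger of the
two lower bounds has the claimed order.
\end{proof}

\section{Discussion}\label{sec:disc}

The protocol of Section~\ref{sec:upper} finds the first position where the
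inputs differ. Conversely, a player who knows this position can decide
greater-than from his or her own bit there. So Theorem~\ref{thm:all} also gives
the complexity of finding the first difference.

Shared coins are not essential. Newman's theorem \cite{Newman} replaces them by
private coins at the price of $O(k+\log n)$ more bits in the first message.
This amount is within a constant factor of our bound, so
Theorem~\ref{thm:all} holds for private coins too. For constant error and
constant $r$, or for $r\ge\log n$, the order of the complexity was known
before. It is the range in between, and the joint dependence on rounds and
error, that are new.

Two questions remain open. First, Theorem~\ref{thm:const} allows the error to
approach $1/2$, but we do not claim that its dependence on $1-2\delta$ is
optimal. Second, our proofs use the partition into rectangles throughout, so
they do not apply to quantum protocols. It would be interesting to know whether
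$\Omega(rn^{1/r})$ qubits are needed in $r$ rounds.

\end{document}
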